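\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}

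\title[Semi-discrete Drinfel'd--Sokolov hierarchies of all affine types]{Semi-discrete Drinfel'd--Sokolov hierarchies for all affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a local differential-difference equation, written in closed form in terms of a Cartan matrix, which semi-discretises the Drinfel'd--Sokolov hierarchy of every affine Kac--Moody algebra, including the twisted and exceptional ones. The earlier equations of Yin and Fu cover the series $A_r^{(1)}$, $A_{2r}^{(2)}$, $C_r^{(1)}$ and $D_{r+1}^{(2)}$. The new ingredient is to split the ratio of tau functions at each node into as many factors as the dual Kac label. The equation has a Lax pair with spectral parameter, infinitely many symmetries and conservation laws, and exact solutions on which the lattice shift is a Miwa shift. Every flow of the continuous hierarchy, as well as the affine Toda equation, is recovered as a continuum limit.
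\end{abstract}

\maketitle

\section{Introduction}

A B\"acklund transformation of an integrable partial differential equation can be iterated, and the number of iterations can be read as a lattice variable \cite{LB}. The resulting differential-difference equation shares its symmetries and its solutions with the continuous hierarchy. In the language of tau functions, one lattice step is a Miwa shift of all the continuous times \cite{Miwa,DJM}.

Hierarchies of Korteweg--de Vries (KdV) type are attached to all affine Kac--Moody algebras \cite{DS}, and one would like a discretisation of this kind for each of them. Yin and Fu \cite{YF} obtained one for four series, by reductions of the chain
\begin{align}\label{YF}
\frac{s_i'}{s_i}=u_{i+1}-2u_i+u_{i-1}+s_i-\sum_{j=i\pm1}\frac{s_j}{1+\tilde\tau_i\tau_j/(\tau_i\tilde\tau_j)},\qquad s_i=2p+u_i-\tilde u_i,\quad u_i=(\ln\tau_i)'.
\end{align}
Here the prime is $\partial/\partial x$, the tilde is the shift $n\mapsto n+1$, and $p$ is the lattice parameter. Periodicity and reflection conditions on $i$ give the types $A_r^{(1)}$, $A_{2r}^{(2)}$, $C_r^{(1)}$ and $D_{r+1}^{(2)}$. This leaves the series $B_r^{(1)}$, $D_r^{(1)}$, $A_{2r-1}^{(2)}$ and the seven exceptional algebras $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$.

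Several related constructions are available. Darboux transformations for various classical types are given in \cite{NW,TW}. Bristow and Bowcock \cite{BB} derived B\"acklund transformations of the affine Toda equations of the $A$, $B$, $C$ and $D$ series from defects. Discrete bilinear equations for $D_r^{(1)}$ appear in \cite{KOTY}. Habibullin, Zheltukhin and Yangubaeva \cite{HZY} proposed a semi-discrete Toda equation for an arbitrary Cartan matrix and found Lax pairs for some classical series, and Smirnov \cite{Smi} proved its Darboux integrability for all finite types. We know of no published closed-form semi-discretisation of the whole hierarchy that covers all affine types.

Our starting point is that the substitution $f_i=(-1)^i\re^{-2px}\tilde\tau_i/\tau_i$, for which $f_i'/f_i=-s_i$, turns \eqref{YF} into
\begin{align}\label{YFf}
\frac{f_i''}{f_i'}=u_{i+1}-2u_i+u_{i-1}-\sum_{j=i\pm1}\frac{f_j'}{f_i-f_j}.
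\end{align}
This resembles Calogero's goldfish system \cite{Cal}, with one particle at each node of the Dynkin diagram. We shall place several particles at a node. Let $(c_{ij})_{i,j=0}^r$ be any affine Cartan matrix. Let $d_i$ be its dual Kac labels, that is, the coprime positive integers with $\sum_jd_jc_{ji}=0$. Take disjoint index sets $S_i$ of size $d_i$, write $[a]=i$ for $a\in S_i$, and put $C_{ab}=c_{[b][a]}$. The equation studied in this paper is
\begin{subequations}\label{Main}
\begin{align}
\tilde u_i-u_i&=\sum_{a\in S_i}\frac{f_a'}{f_a},\label{Maina}\\
\frac{f_a''}{f_a'}&=\sum_{b\neq a}\frac{C_{ab}\,f_b'}{f_a-f_b}-\sum_{j=0}^rc_{j[a]}\,u_j.\label{Mainb}
\end{align}
\end{subequations}
Thus the $f_a$ with $a\in S_i$ are factors of $\tilde\tau_i/\tau_i$. The lattice parameter enters as the value of a first integral of \eqref{Mainb}.

For every affine Cartan matrix we prove the following.
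\begin{enumerate}
\item Equation \eqref{Main} is the compatibility condition of a Lax pair with spectral parameter, and its general solution is expressed through the linear problem (theorems \ref{T:Sol}, \ref{T:Lax} and \ref{T:Fold}).
\item It is a B\"acklund transformation of all Drinfel'd--Sokolov flows and of the affine Toda equation, and it has infinitely many conservation laws (theorems \ref{T:Sym} and \ref{T:Fold}).
\item It has Riemann--Hilbert solutions on which the lattice shift is exactly a Miwa shift (theorem \ref{T:Miwa}).
\item Each flow of the hierarchy, and the Toda equation, is a continuum limit of it (theorem \ref{T:Lim}).
\end{enumerate}

The proofs identify the phase space of \eqref{Mainb}, up to two extra coordinates, with a minimal nilpotent orbit. These coordinates on the orbit are not new. They come from monopole moduli spaces \cite{FKMM}, from the Yangian representations of Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO}, and from Coulomb branches \cite{BDG,BFN,HM}. Our Lax matrix is a dressing factor in the manner of Zakharov and Mikhailov \cite{ZM}. We were also guided by two facts. Affine Toda solitons have tau functions of degree $d_i$ in the soliton amplitude \cite{MM,OTU,KO}, and the zeros of the tau functions of a Miura oper obey Bethe equations \cite{MV}.

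Section \ref{S:Pre} fixes notation. Section \ref{S:Sym} treats symmetric Cartan matrices. Section \ref{S:DS} obtains the other types by reduction, and contains the examples, the exact solutions and the continuum limits. The longer proofs are in the appendix.

\section{Preliminaries}\label{S:Pre}

All fields are complex and locally analytic in $x$. Let $\fL$ be the derived affine algebra modulo its centre \cite{Kac}. It is presented by generators $e_i,\bar e_i,h_i$, the Chevalley--Serre relations with $[h_i,e_j]=c_{ij}e_j$, and the relation $\sum d_ih_i=0$. We use the principal gradation $\deg e_i=-\deg\bar e_i=1$, whose degree zero part is $\fh=\sum\CC h_i$. The algebra $\fL$ has no proper nonzero graded ideals. Hence every nonzero homogeneous element generates $\fL$ as an ideal.

Put
\begin{align*}
\Lambda=\sum_ie_i,\qquad u=\sum_iu_ih_i,\qquad L=\Lambda+u,\qquad\alpha_i(u)=\sum_jc_{ji}u_j.
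\end{align*}
We recall the following from \cite{DS}. The centraliser $\fs$ of $\Lambda$ is abelian, and $\fL=\fs\oplus[\Lambda,\fL]$. It has a basis of elements $\Lambda_j$ of degree $j$, where $j$ runs over the exponents counted with multiplicity, and $\Lambda_1=\Lambda$. There is a formal series $W$, the exponential of terms of negative degree, with $W'=LW-W\Lambda$. The series $\Ad W\Lambda_j$ does not depend on the choice of $W$, and its coefficients are differential polynomials in $u$. The modified Drinfel'd--Sokolov hierarchy consists of the commuting flows
\begin{align}\label{DS}
\partial_jL=V_j'+[V_j,L],\qquad V_j=(\Ad W\Lambda_j)_{\geq0},\qquad j>0,
\end{align}
with times $t_j$ and $t_1=x$. The hierarchies of KdV type are its images under Miura maps. There are also series $U$ and $\cH$ of negative degree with differential polynomial coefficients, $\cH$ taking values in $\fs$, such that $\re^{-\ad U}(\partial_x-L)=\partial_x-\Lambda-\cH$. The coefficients of $\cH$ are the conserved densities. Finally, the affine Toda equation is
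\begin{align}\label{Toda}
(\ln\rho_i)'=-\alpha_i(u),\qquad\rho_i=d_i-\partial_{-1}u_i.
\end{align}
It implies the zero curvature equation in \eqref{DS} with $V_{-1}=\sum\rho_i\bar e_i$.

Suppose now that $(c_{ij})$ is symmetric. Then $\fL=\fg[z,z^{-1}]$, where $\fg$ is simple of type $ADE$ with Coxeter number $\cN=\sum d_i$, and $d_0=1$. We have $e_0=ze_{-\theta}$ and $\bar e_0=z^{-1}e_\theta$, where $\theta$ is the highest root. The invariant form is normalised by $(e_i|\bar e_i)=1$. Let $G$ be the simply connected group, with unipotent subgroups $N_\pm$ and Borel subgroup $B_+$.

The minimal nilpotent orbit $\cO=\Ad G\,e_\theta$ is a cone of dimension $2\cN-2$ \cite{Wang}, and $\mathbb P\cO$ is the only closed orbit in $\mathbb P\fg$. For an $\mathfrak{sl}_2$-triple $(E,H,F)$ with $E\in\cO$, the eigenvalues of $\ad H$ lie between $-2$ and $2$, and the extreme eigenspaces are $\CC F$ and $\CC E$. Consequently
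\begin{align}\label{Extremal}
[X,[X,\eta]]=-2(X|\eta)X,\qquad X\in\cO,\quad\eta\in\fg.
\end{align}
An element which commutes with the centraliser of $X\in\cO$ is a multiple of $X$, because the centraliser of $e_\theta$ contains $e_1,\dots,e_r$.

For $i\geq1$, let $\langle\cdot\rangle_i$ be the highest weight matrix element in the $i$th fundamental representation. An element $g\in G$ has a Gauss decomposition $n_-g_0n_+$ exactly when all $\langle g\rangle_i\neq0$, and then $g_0=\prod_{i\geq1}\langle g\rangle_i^{h_i}$. We need the Jacobi identity \cite[Theorem 1.17]{FZ}
\begin{align}\label{Jacobi}
\langle g\rangle_i\langle e_ig\bar e_i\rangle_i-\langle e_ig\rangle_i\langle g\bar e_i\rangle_i=\prod_{j\neq0,i}\langle g\rangle_j^{-c_{ji}}.
\end{align}

\section{A semi-discrete equation for symmetric Cartan matrices}\label{S:Sym}

\subsection{Algebraic structure of the closed-form equation}

In this section $(c_{ij})$ is symmetric. The single element of $S_0$ is denoted by $0$, and we fix an ordering of all the indices $a$. Note that $C_{aa}=2$ and $\sum_bC_{ab}=0$.

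\begin{definition}
The phase space $\cM$ consists of the points $(f_a,y_a)\in\CC^{2\cN}$ such that $y_a\neq0$, and $f_a\neq f_b$ whenever $a\neq b$ and $C_{ab}\neq0$. Its Poisson bracket is
\begin{align}\label{PB}
\{f_a,f_b\}=0,\qquad\{f_a,y_b\}=\delta_{ab}y_a,\qquad\{y_a,y_b\}=\frac{C_{ab}\,y_ay_b}{f_a-f_b}\quad(a\neq b).
\end{align}
A solution of \eqref{Main} is understood to satisfy $(f,f')\in\cM$ and $f_a\neq0$ away from isolated points.
\end{definition}

We introduce the functions
\begin{align*}
\Pi_a=\prod_{b\neq a}(f_a-f_b)^{-C_{ab}},\qquad\bar y_a=-\frac{\Pi_a}{y_a},\qquad Z=\prod_ay_a\prod_{b<a}(f_a-f_b)^{C_{ab}}.
\end{align*}
The next two propositions are versions of constructions in \cite{GKLO,BDG,BFN,HM}. We prove them in full, because we need their exact form at the affine node.

\begin{proposition}\label{P:mu}
There is a Lie algebra homomorphism $\mu$ from $\fL$ to the regular functions on $\cM$ such that
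\begin{align}\label{mu}
\mu(e_i)=\sum_{a\in S_i}y_a,\qquad\mu(\bar e_i)=\sum_{a\in S_i}\bar y_a,\qquad\mu(h_i)=\sum_bc_{i[b]}f_b.
\end{align}
\end{proposition}
\begin{proof}
This is shown in appendix \ref{A:mu}.
\end{proof}

Define $X:\cM\to\fg$ by $(X|\xi)=\mu(\xi)$ for $\xi\in\fg$. Its components are iterated brackets of the functions \eqref{mu}. For $\xi\in\fL$ we write $\sD_\xi=\{\,\cdot\,,\mu(\xi)\}$.

\begin{proposition}\label{P:X}
The map $X$ takes values in $\cO$. There is a nonzero constant multiple $\zeta$ of $Z$ such that $\mu(\xi)=(X|\xi(\zeta))$ for all $\xi\in\fL$. The map $(X,f_0,\zeta):\cM\to\cO\times\CC\times\CC^*$ is everywhere a local isomorphism, and
\begin{align}\label{Dxi}
\sD_\xi X=[\xi(\zeta),X],\qquad\sD_\xi f_0=(X|z\partial_z\xi)\big|_{z=\zeta},\qquad\sD_\xi\zeta=0.
\end{align}
Moreover, identically in $t$,
\begin{align}\label{Minors}
\langle\re^{tX}\rangle_i=\prod_{a\in S_i}\big(1+t(f_a-f_0)\big),\qquad i=1,\dots,r.
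\end{align}
\end{proposition}
\begin{proof}
This is shown in appendices \ref{A:X} and \ref{A:Minors}.
\end{proof}

\begin{theorem}\label{T:Sol}
Let $u(x)$ be arbitrary. Along a solution of \eqref{Mainb}, with $y_a=f_a'$, the function $\zeta$ is constant. If $\Psi(x,z)\in G$ solves $\Psi'=L\Psi$ and is holomorphic near $z=\zeta$, then
\begin{align}\label{Sol}
X=\Ad\Psi(x,\zeta)X^0,\qquad f_0=\omega^0+(z\Psi^{-1}\partial_z\Psi|X^0)\big|_{z=\zeta}
\end{align}
for some constants $X^0\in\cO$ and $\omega^0\in\CC$, and the other $f_a$ are found from \eqref{Minors}. Conversely, these formulae give a solution whenever $(X,f_0,\zeta)$ lies in the image of $\cM$ for one value of $x$.
\end{theorem}
\begin{proof}
By \eqref{PB} and \eqref{mu}, we have $\sD_Lf_a=y_a$, and $\sD_Ly_a/y_a$ is the right hand side of \eqref{Mainb}. So \eqref{Mainb} is the flow of $\sD_L$. By proposition \ref{P:X} it is equivalent to $\zeta'=0$, $X'=[L(\zeta),X]$ and $f_0'=(X|z\partial_zL)|_{z=\zeta}$. Since $(\Psi^{-1}\partial_z\Psi)'=\Ad\Psi^{-1}\partial_zL$, the general solution of this system is \eqref{Sol}.
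\end{proof}

\subsection{Associated linear problems}

Setting $t=1/f_0$ in \eqref{Minors}, we see that for nonzero $f_a$ there is a Gauss decomposition
\begin{align}\label{Gauss}
\exp(X/f_0)=n_-\prod_af_a^{h_{[a]}}\,n_+,\qquad n_\pm\in N_\pm.
\end{align}
We use its lower factor to define
\begin{align}\label{M}
M(z)=n_-^{-1}K(z),\qquad K(z)=\exp\left(\frac{\zeta}{\zeta-z}\,\frac{X}{f_0}\right).
\end{align}
Since $X$ is nilpotent, $M$ is rational in $z$, $f_a$ and $y_a=f_a'$.

\begin{theorem}\label{T:Lax}
The linear system
\begin{align}\label{Lax}
\Phi'=L\Phi,\qquad\tilde\Phi=M\Phi
\end{align}
is compatible, that is $M'=\tilde LM-ML$, if and only if \eqref{Mainb} holds and $\tilde u-u=\sum_a(f_a'/f_a)h_{[a]}$.
\end{theorem}
\begin{proof}
This is shown in appendix \ref{A:Lax}.
\end{proof}

\begin{remark}\label{R:Lift}
The last condition is \eqref{Maina} read in $\fh$. The element $u\in\fh$ determines the potentials up to $u_i\mapsto u_i+d_i\phi$, and this change does not affect \eqref{Mainb}. So every solution of the Lax equation lifts to a solution of \eqref{Main}, and the system closes locally on the variables $\alpha_i(u)$ of the modified hierarchy.
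\end{remark}

\begin{theorem}\label{T:Sym}
Equation \eqref{Main} has the following properties.
\begin{enumerate}
\item If $u$ solves the hierarchy \eqref{DS}, then the flows $\partial_jf_a=\sD_{V_j}f_a$ are compatible with each other and with \eqref{Mainb}, and $\tilde u$ solves \eqref{DS}.
\item If the $u_i$ solve \eqref{Toda}, then \eqref{Mainb} is compatible with
\begin{align}\label{BT}
f_a'\,\partial_{-1}f_a=\rho_{[a]}\prod_{b\neq a}(f_a-f_b)^{-C_{ab}},
\end{align}
and the $\tilde u_i$ solve \eqref{Toda}.
\item There are conservation laws $\cH[\tilde u]-\cH[u]=J'$, where each coefficient of the series $J$ is rational in $f_a,f_a'$ and a differential polynomial in $u$.
\item The function $T=\sum_i\big(u_i'+\frac12u_i\alpha_i(u)\big)$ satisfies $\tilde T=T$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is shown in appendix \ref{A:Sym}.
\end{proof}

We may therefore impose $T=0$ and $\zeta=p^{\cN}$ at all lattice sites. These conditions generalise the two additional constraints of \cite{YF}.

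\section{Semi-discrete Drinfel'd--Sokolov hierarchies}\label{S:DS}

\subsection{General reduction formulae}

Let $\sigma$ be an automorphism of a symmetric affine diagram, possibly the identity, such that no two nodes of one orbit are adjacent. The sums of the $e_i$, $\bar e_i$ and $h_i$ over the orbits generate a graded subalgebra $\fL^\flat\subset\fL$. It is the algebra of section \ref{S:Pre} for the folded matrix
\begin{align*}
c^\flat_{\bar\jmath\,\bar\imath}=\sum_{j\in\bar\jmath}c_{ji},
\end{align*}
where $\bar\imath$ is the orbit of $i$, see \cite{OT,LWZZ}. Its dual Kac labels are $d_{\bar\imath}=d_i$. Every non-symmetric affine matrix occurs in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
type & cover & $\sigma$ & labels $d_i$\\
\hline
$B_r^{(1)}$ & $D_{r+1}^{(1)}$ & swaps the tips of one fork & $1,1,2,\dots,2,1$\\
$C_r^{(1)}$ & $A_{2r-1}^{(1)}$ & $i\mapsto-i$ & $1,\dots,1$\\
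$D_{r+1}^{(2)}$ & $D_{r+2}^{(1)}$ & swaps the tips of each fork & $1,2,\dots,2,1$\\
$A_{2r-1}^{(2)}$ & $D_{2r}^{(1)}$ & $i\mapsto2r-i$ & $1,1,2,\dots,2$\\
$A_{2r}^{(2)}$ & $D_{2r+2}^{(1)}$ & order $4$ & $1,2,\dots,2$\\
$G_2^{(1)}$ & $D_4^{(1)}$ & order $3$ & $1,2,1$\\
$F_4^{(1)}$ & $E_6^{(1)}$ & order $2$ & $1,2,3,2,1$\\
$D_4^{(3)}$ & $E_6^{(1)}$ & order $3$ & $1,2,3$\\
$E_6^{(2)}$ & $E_7^{(1)}$ & order $2$ & $1,2,3,4,2$\\
\hline
\end{tabular}
\end{center}
From now on $\fg$, $G$, $\cN$ and $\cM$ refer to the cover, and a superscript $\sigma$ denotes fixed points. We take $S_i=\{i\}\times\{1,\dots,d_i\}$ and let $\sigma$ act on the first factor. This gives a Poisson automorphism of $\cM$ for which $\mu$ is equivariant.

\begin{theorem}\label{T:Fold}
The solutions of \eqref{Main} for the folded matrix are exactly the solutions for the cover which satisfy $u_{\sigma i}=u_i$ and $f_{\sigma a}=f_a$. Consequently, theorems \ref{T:Sol}, \ref{T:Lax} and \ref{T:Sym} hold for every affine Cartan matrix, with $\cM^\sigma$ as the phase space and with $X$, $\zeta$, $M$ and $T$ obtained by restriction.
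\end{theorem}
\begin{proof}
Distinct nodes of one orbit are not adjacent. Hence the coincidences $f_{\sigma a}=f_a$ are allowed in $\cM$, and these nodes do not interact in \eqref{Mainb}. Summing the remaining terms over orbits replaces $c_{ji}$ by $c^\flat_{\bar\jmath\,\bar\imath}$ in \eqref{Mainb}, \eqref{Toda} and \eqref{BT}. For $u\in\fh^\sigma$, the operator $L$ is the Lax operator of $\fL^\flat$, so $W$, $U$ and $\cH$ can be constructed inside $\fL^\flat$. The flows of $\fL^\flat$ are therefore the flows \eqref{DS} of the cover with $\Lambda_j\in\fs^\flat=\fs\cap\fL^\flat$. For these flows and for the Toda flow, $V_j$ is $\sigma$-invariant, so $\sD_{V_j}$ is tangent to $\cM^\sigma$. All the assertions now follow by restriction.
\end{proof}

\begin{remark}
The multiplicities $d_i$ have a simple explanation. Equations \eqref{Mainb} and \eqref{BT} are invariant under $f_a\mapsto f_a+\epsilon$. So they produce a family of Toda tau functions $\tau_iP_i(\epsilon)$, with $P_i=\prod_{a\in S_i}(\epsilon+f_a)$. For any such family with monic polynomials $P_i$, the Toda equation reads $\partial_{-1}(\ln P_i)'=\rho_i(1-\prod_jP_j^{-c_{ji}})$. Letting $\epsilon\to\infty$ gives $\sum_jc_{ji}\deg P_j=0$. Thus the $d_i$ are the least possible positive degrees.
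\end{remark}

\subsection{Examples}

\begin{example}
For $A_{\cN-1}^{(1)}$, equation \eqref{Mainb} is \eqref{YFf} with $f_{i+\cN}=f_i$. After the shift $u_i\mapsto u_i-2pn$, we recover the $A_{2r-1}^{(1)}$ and $C_r^{(1)}$ equations of \cite{YF}. The remaining equations of \cite{YF} are closures of \eqref{YFf} with a sign, namely $f_{i+\cN}=-f_i$ or $f_{-1-i}=-f_i$, and they differ from ours. For $A_1^{(1)}$, put $g=f_1-f_0$. Then $\zeta=-f_0'f_1'/g^2$ and
\begin{align*}
L=\begin{pmatrix}u_1-u_0&1\\z&u_0-u_1\end{pmatrix},\qquad
M=\begin{pmatrix}1&0\\-f_1'/f_1&1\end{pmatrix}\left[1+\frac{\zeta}{(\zeta-z)f_0}\begin{pmatrix}g&-g^2/f_1'\\f_1'&-g\end{pmatrix}\right].
\end{align*}
The solution $u=0$, $f_0=-f_1=\re^{-2px}$ gives $\zeta=p^2$ and $M=-(p+\Lambda)(p-\Lambda)^{-1}$. Up to sign, this is the discrete plane wave factor of \cite{YF}.
\end{example}

\begin{example}
For $D_4^{(1)}$ there is one field $f_i$ at each outer node $i=0,1,3,4$, and there are two fields $g_\pm$ at the central node. The equation reads
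\begin{align*}
\tilde u_i-u_i&=\frac{f_i'}{f_i},&\frac{f_i''}{f_i'}&=u_2-2u_i-\frac{g_+'}{f_i-g_+}-\frac{g_-'}{f_i-g_-},\\
\tilde u_2-u_2&=\frac{g_+'}{g_+}+\frac{g_-'}{g_-},&\frac{g_\pm''}{g_\pm'}&=\frac{2g_\mp'}{g_\pm-g_\mp}-2u_2+\sum_{i\neq2}\left(u_i-\frac{f_i'}{g_\pm-f_i}\right).
\end{align*}
Identifying two, three or four outer nodes gives the equations of types $B_3^{(1)}$, $G_2^{(1)}$ and $A_2^{(2)}$, respectively. For vanishing potentials, direct substitution shows that $f_i=1+\re^{\lambda x}$ and $g_\pm=1+(-2\pm\sqrt3)\re^{\lambda x}$ is a solution. It creates the soliton with $\tilde\tau_i=1+\re^{\lambda x}$ and $\tilde\tau_2=1-4\re^{\lambda x}+\re^{2\lambda x}$, known from \cite{MM}.
\end{example}

\begin{example}
For $E_8^{(1)}$ there are $30$ fields, in groups of sizes $1,2,3,4,5,6,4,2,3$. The coupling $C_{ab}$ equals $2$ within a group, $-1$ between adjacent groups, and $0$ otherwise. By \eqref{Extremal}, the factor $K$ acts in the $248$-dimensional representation as $\eta\mapsto\eta+\kappa[X,\eta]-\kappa^2(X|\eta)X$, where $\kappa=\zeta/((\zeta-z)f_0)$.
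\end{example}

\subsection{Exact solutions and continuum limits}

To identify the lattice shift we pass to the principal spectral parameter $k$, where $z=k^{\cN}$. Let $\varrho\in\fh$ satisfy $\alpha_i(\varrho)=1$ for $i\geq1$. Put
\begin{align*}
g^\sharp(k)=k^{\varrho}g(k^{\cN})k^{-\varrho},\qquad\varepsilon=\re^{2\pi\ri/\cN},\qquad\vartheta=\Ad\exp(2\pi\ri\varrho/\cN).
\end{align*}
Loops in $z$ then correspond to loops with $g^\sharp(\varepsilon k)=\vartheta g^\sharp(k)$, and $\xi^\sharp=k^j\xi(1)$ for $\xi\in\fL$ of degree $j$. By \cite{Kos}, the element $\Lambda(1)$ is regular semisimple. Its centraliser $\ft$ is a $\vartheta$-stable Cartan subalgebra, and $\fg^\vartheta=\fh$ meets $\ft$ in zero. We also use Steinberg's theorem \cite{St} that an automorphism of $G$ of finite order has a connected fixed group.

From here on, the $\Lambda_j$ form a basis of $\fs^\flat$, chosen so that $\Lambda_{-j}/\cN$ is the basis dual to $\Lambda_j$. Let $\cU$ be the image under $X$ of the set of points of $\cM^\sigma$ with $\zeta=1$.

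\begin{proposition}\label{P:Root}
The automorphism $\sigma$ acts on $\fg$ by $\sigma(\xi(1))=(\sigma\xi)(1)$. There is a $G^\sigma$-orbit $\cY\subset\cO^\sigma$ with the following properties.
\begin{enumerate}
\item The set $\cU\cap\cY$ is Zariski open and dense in $\cY$.
\item Call a root $\beta$ of $\ft$ admissible if $\cY$ contains a root vector $E$ for $\beta$. Then every nonzero homogeneous $\Theta\in\fs^\flat$ has $\beta(\Theta(1))\neq0$ for some admissible $\beta$.
\item Let $\beta$ be admissible, with coroot $H$, and define a rational loop by $\Gamma_p^\sharp=\prod_{l=0}^{\cN-1}(1-\varepsilon^{-l}k/p)^{\vartheta^lH}$. Then, for $|k|<|p|$,
\begin{align}\label{Gamma}
\Gamma_p=\exp\sum_{j>0}m_jp^{-j}\Lambda_j,\qquad m_j=-\frac1j\beta\big(\Lambda_{-j}(1)\big).
\end{align}
\end{enumerate}
\end{proposition}
\begin{proof}
This is shown in appendix \ref{A:Root}.
\end{proof}

If $\sigma$ is the identity, then $\cY=\cO$ and all roots are admissible. The loop $\Gamma_p$ is our discrete plane wave factor. For $A_1^{(1)}$ one root gives $m_j=2/j$ for odd $j$, which is the Miwa shift used in \cite{YF}.

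Let $\gamma$ be a smooth loop on $|z|=1$ such that $\gamma^\sharp$ takes values in $G^\sigma$. Consider the Riemann--Hilbert problem
\begin{align}\label{RH}
\exp\Big(\sum_{j>0}t_j\Lambda_j\Big)\gamma=W^{-1}\Phi,\qquad W(\infty)\in N_-,\quad\Phi(0)\in B_+.
\end{align}
Here $W$ and $\Phi$ are holomorphic outside and inside the unit circle, and the series converges near the closed unit disc. By Birkhoff's theorem \cite{PS}, the problem is solvable on an open set of loops, and its solution is unique and holomorphic in the times. Uniqueness makes $W$ invariant under $\sigma$. Differentiation gives $(\partial_j\Phi)\Phi^{-1}=(\partial_jW)W^{-1}+\Ad W\Lambda_j=V_j$. Hence $\mathsf u(t)=(\Ad W\Lambda)_0$ solves the hierarchy of $\fL^\flat$. These are the usual dressing solutions \cite{Wil}.

\begin{theorem}\label{T:Miwa}
Let $\beta$ be admissible, let $|p|>1$, and put $\tilde t_j=t_j+m_jp^{-j}$. Suppose that \eqref{RH} is solvable at $t$ and at $\tilde t$, and that at $t$ we have
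\begin{align}\label{ND}
\Ad W^\sharp(p)E\in\cU.
\end{align}
Then $u=\mathsf u(t)$ and $\tilde u=\mathsf u(\tilde t)$, as functions of $x=t_1$, satisfy \eqref{Main} in the sense of remark \ref{R:Lift}. We have $\zeta=p^{\cN}$, and the $f_a$ are given by \eqref{Sol} and \eqref{Minors} with $\Psi=W\re^{x\Lambda}k^{-\varrho}$ near $k=p$, $X^0=E$ and $\omega^0=0$. For fixed $t$ and $p$, condition \eqref{ND} holds on an open dense subset of the loops $\gamma$ for which \eqref{RH} is solvable.
\end{theorem}
\begin{proof}
This is shown in appendix \ref{A:Miwa}.
\end{proof}

By Baire's theorem, a generic $\gamma$ satisfies \eqref{ND} at any countable family of pairs $(t,p)$ at which \eqref{RH} is solvable. The condition then holds for all nearby $x$ outside a discrete set. In particular, $u(x,n)=\mathsf u(t_j+nm_jp^{-j})$ is an exact solution for generic $\gamma$. Since $p$ does not appear in \eqref{Main}, it may also vary from site to site.

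\begin{theorem}\label{T:Lim}
For every affine Cartan matrix, equation \eqref{Main} has the following continuum limits. In the first two, $j$ is a positive exponent and $\beta$ is an admissible root with $m_j\neq0$.
\begin{enumerate}
\item Let $j$ be the least exponent greater than $1$. Let $p,n\to\infty$ with $x+nm_1/p\to t_1$ and $nm_jp^{-j}\to t_j$. Then the solutions of theorem \ref{T:Miwa} tend to solutions of the $j$th flow \eqref{DS}.
\item For any $j$, use the parameter $p\,\re^{2\pi\ri n/j}$ at site $n$. Let $p,n\to\infty$ with $j\mid n$ and $nm_jp^{-j}\to t_j$. Then the same conclusion holds.
\item Let $\nu_a$ be distinct nonzero constants, and solve \eqref{Mainb} at each site with $f_a(0)=\nu_a$ and $f_a'(0)=-\delta\nu_a$. Let $\delta\to0$ with $n\delta\to t_{-1}$, keeping the potentials at $n=0$ fixed. Then, for small $x$ and $t_{-1}$, the functions $u_i+n\delta d_i$ tend to a solution of the Toda equation \eqref{Toda}.
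\end{enumerate}
\end{theorem}
\begin{proof}
A root with $m_j\neq0$ exists by proposition \ref{P:Root}(2). If $j$ is a double exponent, the same statement shows that the degree $j$ terms of \eqref{Gamma}, for the various admissible roots, span the degree $j$ part of $\fs^\flat$. We then take the two basis elements from among these terms.

For the first two limits, fix a sequence $p\to\infty$ and a generic $\gamma$ for which \eqref{RH} is solvable at $t=0$, and consider small times. In case (1), the exponent in \eqref{RH} at site $n$ is
\begin{align*}
x\Lambda+n\ln\Gamma_p=(x+nm_1/p)\Lambda+nm_jp^{-j}\Lambda_j+O(np^{-j-1}).
\end{align*}
In case (2), the terms whose degree is not divisible by $j$ cancel over $j$ consecutive steps. The exponent is then $x\Lambda+nm_jp^{-j}\Lambda_j+O(np^{-2j})$. Both remainders tend to zero uniformly near the unit disc, and the solution of \eqref{RH} depends continuously on the exponent.

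In case (3), put $f_a'=-\delta\eta_a$. Equation \eqref{Mainb} becomes a first order system which is analytic in $\delta$, with $\eta_a'=-\alpha_{[a]}(u)\eta_a+O(\delta)$. For $v_i=u_i+n\delta d_i$, equation \eqref{Maina} gives
\begin{align*}
\frac{\tilde v_i-v_i}{\delta}=d_i-d_i\exp\Big(-\int_0^x\alpha_i(v)\,\mathrm dx\Big)+O(\delta),
\end{align*}
uniformly for bounded $v$. The right hand side at $\delta=0$ is a locally Lipschitz vector field in the supremum norm. So this is a consistent one-step scheme for its flow, and it converges for small $t_{-1}$. The limit has $\rho_i=d_i\exp(-\int_0^x\alpha_i(v)\,\mathrm dx)$, and therefore solves \eqref{Toda}.
\end{proof}

Cases (1) and (3) extend the two limits $p\to\infty$ and $p\to0$ of \cite{YF}. In case (3), $\zeta$ is proportional to $\delta^{\cN}$.

\section{Concluding remarks}

Equation \eqref{Main} is one formula which semi-discretises all the Drinfel'd--Sokolov hierarchies, and it needs only the Cartan matrix as input. The passage from the chain \eqref{YF} to branched and exceptional diagrams costs $d_i$ fields at node $i$ instead of one. These fields enter \eqref{Maina} only through their product.

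For $A_{2r}^{(2)}$ and $D_{r+1}^{(2)}$, the equations of \cite{YF} have fewer fields than ours, because they combine a diagram automorphism with the symmetry $f\mapsto-f$. It would be useful to classify such reductions of \eqref{Main} in general. For non-symmetric types we have written the matrix $M$ in the simply laced cover, and we have not looked for its smallest realisation. We have also not treated the fully discrete equations.

\appendix

\section{Derivation of the algebraic relations and the linear problems}

\subsection{Derivation of proposition \ref{P:mu}}\label{A:mu}

The substitution $y_a=\re^{\pi_a}\prod_{b<a}(f_a-f_b)^{-C_{ab}}$ turns \eqref{PB} into the canonical bracket $\{f_a,\pi_b\}=\delta_{ab}$. This proves the Jacobi identity. It also gives $Z=\exp\sum\pi_a$, so $\ln Z$ generates the simultaneous translation of all the $f_a$.

Put $R_a=\partial\Pi_a/\partial f_a$. For $b\neq a$ we have $\partial\ln\Pi_a/\partial f_b=C_{ab}/(f_a-f_b)$. Together with \eqref{PB}, this gives
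\begin{align}\label{PBbar}
\{f_a,\bar y_b\}=-\delta_{ab}\bar y_a,\qquad\{y_a,\bar y_b\}=\delta_{ab}R_a,\qquad\{\bar y_a,\bar y_b\}=-\frac{C_{ab}\,\bar y_a\bar y_b}{f_a-f_b}\quad(a\neq b).
\end{align}
The function $\varphi_i(w)=\prod_b(w-f_b)^{-c_{[b]i}}$ has degree zero, and its only poles are double poles at the $f_a$ with $a\in S_i$. Hence
\begin{align}\label{PF}
\varphi_i(w)=1+\sum_{a\in S_i}\left(\frac{\Pi_a}{(w-f_a)^2}+\frac{R_a}{w-f_a}\right).
\end{align}
The coefficient of $1/w$ at infinity gives $\sum_{a\in S_i}R_a=\mu(h_i)$. Thus $\{\mu(e_i),\mu(\bar e_j)\}=\delta_{ij}\mu(h_i)$. The relations involving the $h_i$, including $\sum d_i\mu(h_i)=0$, are immediate.

For the Serre relations, let $\sD=\{\,\cdot\,,\mu(e_i)\}$ and $P(w)=\prod_{b\in S_i}(w-f_b)$. The polynomial $\sD^2P$ has degree less than $d_i$. Its value at $w=f_b$, for $b\in S_i$, is a multiple of
\begin{align*}
-\sD y_b+\sum_{c\in S_i\setminus\{b\}}\frac{2y_by_c}{f_b-f_c}=0.
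\end{align*}
So $\sD^2P=0$. For $a\in S_j$ with $j\neq i$, we have $\sD f_a=0$ and $\sD\ln y_a=-c_{ij}\sD\ln P(f_a)$. Thus $y_a$ is $P(f_a)^{-c_{ij}}$ times a function killed by $\sD$, and $\sD^{1-c_{ij}}y_a=0$. By \eqref{PBbar}, the exchange $y\leftrightarrow\bar y$ reverses the sign of the bracket. This gives the Serre relations for the $\bar e_i$.

For later use we record a consequence of \eqref{PBbar} and \eqref{PF}:
\begin{align}\label{TodaId}
\sD_{\bar e_j}\sum_{a\in S_i}\frac{y_a}{f_a-w}=\delta_{ij}\big(1-\varphi_i(w)\big).
\end{align}

\subsection{Derivation of \eqref{Dxi}}\label{A:X}

All the functions $\mu(\xi)$ are translation invariant, so $\sD_\xi Z=0$. For $\xi\in\fg$, the function $\mu(\xi)$ depends only on the $2\cN-2$ variables $f_a-f_0$ and $y_a$ with $a\neq0$, and it is homogeneous of degree one in them. Indeed, this holds for the generators and is preserved by the bracket. For $\xi\in\fg$ we therefore have $\sD_\xi f_0=0$, and proposition \ref{P:mu} gives $\sD_\xi X=[\xi,X]$.

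It follows that the closure of the image of $X$ is a nonzero irreducible $G$-stable cone of dimension at most $2\cN-2$. It contains $\cO$, and so it equals $\cO\cup\{0\}$. Where $X\neq0$, the differential of $X$ maps onto $[\fg,X]$, which is the tangent space of $\cO$. Hence $(X,f_0,Z)$ is a local isomorphism there. Moreover, the $\sD_\xi$ with $\xi\in\fg$ span the tangent spaces of the level sets of $(f_0,Z)$.

Define $X_\pm$ by $(X_\pm|\xi)=\mu(z^{\pm1}\xi)$ for $\xi\in\fg$. Then $\sD_\xi X_\pm=[\xi,X_\pm]$. Suppose that $\xi\in\fg$ commutes with $X$ at a point where $X\neq0$. Then $\sD_\xi$ kills $X$, $f_0$ and $Z$ at this point, so it vanishes there, and $[\xi,X_\pm]=0$. By the centraliser property in section \ref{S:Pre}, we get $X_\pm=\zeta_\pm X$ with rational functions $\zeta_\pm$.

These functions are killed by $\sD_\xi$ for $\xi\in\fg$ and are translation invariant. So they depend on $Z$ only. In the identity
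\begin{align*}
y_0=\mu(e_0)=\zeta_+(X|e_{-\theta}),
\end{align*}
the last factor does not involve $y_0$. Hence $\zeta=\zeta_+$ is a nonzero constant multiple of $Z$. The same identity then shows that $X$ vanishes nowhere. The relation $\{\mu(e_0),\mu(\bar e_0)\}=\mu(h_0)$ gives $\zeta_+\zeta_-=1$.

The homomorphisms $\mu$ and $\xi\mapsto(X|\xi(\zeta))$ now agree on the generators, so they coincide. Formulae \eqref{Dxi} follow from $\{X,\zeta\}=0$, $\{f_0,X\}=0$ and $\{f_0,\zeta\}=\zeta$.

\subsection{Derivation of \eqref{Minors}}\label{A:Minors}

Let $\Delta_i$ and $Q_i$ be the left and right hand sides of \eqref{Minors}, and put $\Delta_0=Q_0=1$. They are polynomials in $t$ with constant term $1$. With $w=f_0-1/t$ we have $\varphi_i(w)=\prod_jQ_j^{-c_{ji}}$. We first show that
\begin{align}\label{Step}
\Delta_i=Q_i\quad\Longrightarrow\quad\prod_{j\neq i}\Delta_j^{-c_{ji}}=\prod_{j\neq i}Q_j^{-c_{ji}}.
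\end{align}

Let $i=0$. Since $\theta(h_j)=-c_{j0}$ for $j\geq1$, the left product is the highest weight matrix element of $\re^{tX}$ in the adjoint representation. By \eqref{Extremal} and \eqref{PF}, it equals
\begin{align*}
(e_{-\theta}|\Ad\re^{tX}e_\theta)=1-t\mu(h_0)-t^2y_0\bar y_0=1-tR_0+t^2\Pi_0=\varphi_0(w).
\end{align*}

Let $i\geq1$ and $g=\re^{tX}$. For $\xi\in\fg$ we have $\sD_\xi g=\xi g-g\xi$. Therefore
\begin{align*}
\sD_{e_i}\Delta_i=\langle e_ig\rangle_i,\qquad\sD_{\bar e_i}\Delta_i=-\langle g\bar e_i\rangle_i,\qquad\sD_{\bar e_i}\sD_{e_i}\Delta_i=\Delta_i-\langle e_ig\bar e_i\rangle_i.
\end{align*}
By \eqref{Jacobi}, this gives $\sD_{\bar e_i}\sD_{e_i}\ln\Delta_i=1-\prod_j\Delta_j^{-c_{ji}}$. By \eqref{TodaId}, we also have $\sD_{\bar e_i}\sD_{e_i}\ln Q_i=1-\prod_jQ_j^{-c_{ji}}$. This proves \eqref{Step}.

Suppose now that $\Delta_i=Q_i$, and let $j\geq1$ be adjacent to $i$. By \eqref{Step} and unique factorisation, $\Delta_j=\prod_{b\neq0}(1+t(f_b-f_0))^{n_b}$ for some integers $n_b\geq0$. For $l\neq0,j$, the highest weight vector of the $j$th fundamental representation is killed by both $e_l$ and $\bar e_l$. Hence
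\begin{align*}
0=\sD_{e_l}\ln\Delta_j=\sum_{b\in S_l}\frac{n_by_b}{f_b-w},
\end{align*}
and only factors with $b\in S_j$ occur in $\Delta_j$. Comparing multiplicities in \eqref{Step} gives $\Delta_j=Q_j$ for all neighbours $j$ of $i$. The diagram is connected, so induction from the node $0$ completes the proof.

\subsection{Derivation of \eqref{Lax}}\label{A:Lax}

We claim that, for every $\xi\in\fL$, the rational function
\begin{align*}
\xi^M=(\sD_\xi M)M^{-1}+\Ad M\xi
\end{align*}
has no pole at $z=\zeta$, and so belongs to $\fL$. Since $n_-$ does not depend on $z$, it suffices to prove this with $K$ in place of $M$. Put $s=z/\zeta-1$, so that $K=\exp(-X/(f_0s))$, and write $\xi=\xi_0+s\xi_1+O(s^2)$. By \eqref{Dxi} and \eqref{Extremal},
\begin{align*}
(\sD_\xi K)K^{-1}=\xi_0-\Ad K\xi_0+\frac{(X|\xi_1)X}{f_0^2s},\qquad\Ad K\eta=\eta-\frac{[X,\eta]}{f_0s}-\frac{(X|\eta)X}{f_0^2s^2}.
\end{align*}
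The polar part of $\Ad K(\xi-\xi_0)$ is $-(X|\xi_1)X/(f_0^2s)$. The poles cancel, which proves the claim.

At $z=\infty$ we have $M(\infty)\in N_-$. So $M$ expands as the exponential of terms of negative degree, and $L^M\in\Lambda+\fL_{\leq0}$. At $z=0$, by \eqref{Gauss}, $M$ expands as $\prod_af_a^{h_{[a]}}$ times the exponential of terms of positive degree. So $L^M\in u+\sum_a(y_a/f_a)h_{[a]}+\fL_{>0}$. Together these give
\begin{align*}
L^M=\Lambda+u+\sum_a\frac{y_a}{f_a}h_{[a]}.
\end{align*}
Equation \eqref{Mainb} is the flow of $\sD_L$, so the two conditions of the theorem imply compatibility.

Conversely, assume that $M'=\tilde LM-ML$. Let $v$ be the velocity of the curve $(f,f')$ in $\cM$ minus $\sD_L$. Then $vf_0=0$ and $(vM)M^{-1}=\tilde L-L^M\in\fh$. At $z=\infty$ the left hand side lies in the Lie algebra of $N_-$, so both sides vanish. Thus $\tilde L=L^M$, $vn_-=0$ and $vK=0$. The last equation gives $v\zeta=0$ and $vX=0$. By proposition \ref{P:X} we conclude that $v=0$, which is \eqref{Mainb}.

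\subsection{Derivation of theorem \ref{T:Sym}}\label{A:Sym}

(1) The zero curvature equations provide a common solution $\Psi$ of $\partial_j\Psi=V_j\Psi$. By \eqref{Dxi}, formula \eqref{Sol} with this $\Psi$ integrates all the flows $\sD_{V_j}$ at once, for arbitrary initial data. So these flows are compatible.

The gauge transformation by $M$ takes the pair $(L,V_j)$ to $(\tilde L,V_j^M)$. The expansion at $z=0$ shows that $V_j^M\in\fL_{\geq0}$. The expansion at $z=\infty$ shows that $V_j^M-\Ad(MW)\Lambda_j$ has negative degree. Since $(MW)'=\tilde LMW-MW\Lambda$, the series $MW$ is a dressing series for $\tilde u$. Hence $V_j^M=V_j[\tilde u]$, and $\tilde u$ solves \eqref{DS}.

(2) The flow $\sD_{V_{-1}}$ is compatible with \eqref{Mainb} for the same reason. It gives $\partial_{-1}f_a=-\rho_{[a]}\bar y_a$, which is \eqref{BT}. From \eqref{Maina} and \eqref{TodaId} at $w=0$, we obtain $\tilde\rho_i=\rho_i\prod_bf_b^{-c_{[b]i}}$. Therefore $(\ln\tilde\rho_i)'=-\alpha_i(\tilde u)$.

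(3) Expand $M$ at infinity and put $\re^J=\re^{-U[\tilde u]}M\re^{U[u]}$. This series conjugates $\partial_x-\Lambda-\cH[u]$ to $\partial_x-\Lambda-\cH[\tilde u]$. Suppose that $J_m$ is the highest component of $J$ which is not in $\fs$. The terms of degree $m+1$ give $[J_m,\Lambda]\in\fs\cap[\Lambda,\fL]=0$, a contradiction. So $J$ takes values in $\fs$, and $\cH[\tilde u]-\cH[u]=J'$. The variables $\tilde u$ and the higher derivatives of the $f_a$ are eliminated from $J$ by \eqref{Main}.

(4) Substituting \eqref{Main} gives
\begin{align*}
\tilde T-T=\sum_{a\neq b}C_{ab}f_a'f_b'\left(\frac{1}{f_a(f_a-f_b)}+\frac{1}{2f_af_b}\right).
\end{align*}
The bracket is antisymmetric in $a$ and $b$, so the sum vanishes.

\subsection{Derivation of proposition \ref{P:Root}}\label{A:Root}

We use three transformations which preserve $\cM^\sigma$.
\begin{itemize}
\item Translating all the $f_a$ leaves $X$ and $\zeta$ unchanged.
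\item Scaling all the $f_a$ and $y_a$ together scales $X$ and leaves $\zeta$ unchanged.
\item The scaling $y_a\mapsto py_a$ multiplies $\mu(\xi)$ by $p^{\deg\xi}$. So it sends $(X,\zeta)$ to $(\Ad p^{-\varrho}X,p^{\cN}\zeta)$.
\end{itemize}
In particular, $\cM^\sigma$ has a point with $\zeta=1$. At this point the functional $\xi\mapsto(X|\xi(1))$ is $\sigma$-invariant. The largest ideal in its kernel is $(z-1)\fL$, so $\sigma$ descends to $\fg=\fL/(z-1)\fL$. This automorphism commutes with $\vartheta$, preserves $\ft$, and acts pointwise on the loops $\xi^\sharp$.

(1) We have $Z\circ\sigma=\pm Z$, and the sign is plus because $\sigma$ has fixed points. On the slice $\zeta=1$, $\sum f_a=0$, the map $X$ is a $\sigma$-equivariant \'etale map to $\cO$. It therefore induces an \'etale map of the fixed loci, and $\cU$ is Zariski open in $\cO^\sigma$. The variety $\cO^\sigma$ is smooth, with tangent spaces $[\fg,X]^\sigma=[\fg^\sigma,X]$. So its components are $G^\sigma$-orbits. Let $\cY$ be a component which meets $\cU$. It is a cone, and $\mathbb P\cY$ is projective.

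(2) The linear span $V$ of $\cY$ is a $G^\sigma$-module, and hence an $\fL^\flat$-module through evaluation at $z=1$. The element $\Lambda(1)$ commutes with no nonzero nilpotent element, so $\fL^\flat$ acts nontrivially on $V$. Since $\Theta$ generates $\fL^\flat$ as an ideal, $\Theta(1)\in\ft^\sigma$ also acts nontrivially. Hence some vertex of the convex hull of the $\ft^\sigma$-weights of $V$ is nonzero on $\Theta(1)$.

Choose a point of $\cY$ with a nonzero component of this weight, and a one-parameter subgroup of $\exp\ft^\sigma$ which singles out this vertex. The limit in $\mathbb P\cY$ is the line of a weight vector $E\in\cY$ of this weight. The stabiliser of $\CC E$ is a parabolic subalgebra which contains the regular semisimple element $\Lambda(1)$. It therefore contains $\ft$, and $E$ is a root vector.

(3) Since $\sigma E=E$, we have $\sigma H=H$. Expanding the logarithms gives $\ln\Gamma_p=\sum_{j>0}p^{-j}\Theta_j$, where $\Theta_j\in\fs^\sigma$ has degree $j$ and $\Theta_j(1)=-\frac1j\sum_l\varepsilon^{-lj}\vartheta^lH$. For $\Xi\in\fs$ of degree $-j$, this yields
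\begin{align}\label{Pair}
(\Theta_j|\Xi)=-\frac{\cN}{j}\beta(\Xi(1)).
\end{align}
Formula \eqref{Gamma} follows once we know that $\Theta_j\in\fL^\flat$.

The constant term of the invariant form is nondegenerate on $\fL^\flat$, because its radical is a proper graded ideal. So there is an orthogonal decomposition $\fL^\sigma=\fL^\flat\oplus\fP$ into graded $\fL^\flat$-modules, with $\fP_0=0$; compare \cite{LWZZ}. The generators of $\fL^\flat$ have degrees $0$ and $\pm1$, so $\fP_{>0}$ is a submodule. Its image in $\fg$ is spanned by the values of finitely many homogeneous elements. This image is therefore killed by the elements of $\fL^\flat$ of sufficiently negative degree, and hence by all of $\fL^\flat$. The same argument applies to $\fP_{<0}$.

Evaluation at $z=1$ is injective in each degree, so $[\fL^\flat,\fP]=0$. In particular $\fP\subset\fs$, and $\fP$ is central in $\fL^\sigma$. Since $E\in\fg^\sigma=\fL^\sigma(1)$, we get $\beta(\Xi(1))=0$ for $\Xi\in\fP$. By \eqref{Pair}, $\Theta_j$ is orthogonal to $\fP$, and so it lies in $\fL^\flat$.

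\subsection{Derivation of theorem \ref{T:Miwa}}\label{A:Miwa}

Define $X$ and $f_0$ by \eqref{Sol} with the data in the theorem. Then $X$ is a nonzero multiple of $\Ad(p^{-\varrho}W^\sharp(p))E$. By \eqref{ND} and the three transformations in appendix \ref{A:Root}, the triple $(X,f_0,p^{\cN})$ is the image of a point of $\cM^\sigma$. Theorems \ref{T:Sol} and \ref{T:Fold} then provide a solution of \eqref{Mainb}. Since $f_a'\neq0$, the $f_a$ have only isolated zeros, and away from them $M$ is defined. It remains to identify $\tilde u$.

Let $\tilde W$ and $\tilde\Phi$ solve \eqref{RH} at $\tilde t$. By \eqref{Gamma},
\begin{align*}
\mathsf M=\tilde\Phi\Phi^{-1}=\tilde W\Gamma_pW^{-1}.
\end{align*}
This function satisfies $\mathsf M'=\tilde L\mathsf M-\mathsf ML$ with $\tilde L=\Lambda+\mathsf u(\tilde t)$. We shall show that it equals $M$ up to a central factor.

The sum $\sum_l\vartheta^lH$ lies in $\ft\cap\fh=0$, so $\Gamma_p^\sharp$ is holomorphic at infinity. Its value $c$ there lies in $G^\vartheta=\exp\fh$ and commutes with $\Lambda(1)$. Hence $c$ is central. Thus $\mathsf M$ is a holomorphic $G$-valued function on the sphere minus the point $\zeta$, with $\mathsf M(0)\in B_+$ and $\mathsf M(\infty)\in cN_-$. With $s=z/\zeta-1$, the product
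\begin{align*}
\mathsf M\Psi s^{-H}=\tilde W\re^{x\Lambda}k^{-\varrho}\,\Gamma_p^\sharp s^{-H}
\end{align*}
is holomorphic and $G$-valued at $s=0$.

The same is true of $K\Psi s^{-H}$. To see this, complete $E,H$ to an $\mathfrak{sl}_2$-triple by $F$, and let $\Psi_0$ be the value of $\Psi$ at $s=0$. By the definition of $f_0$, we can write
\begin{align*}
\Psi=\Psi_0\,\re^{f_0sF}\re^{\eta},\qquad\eta=s\eta_1+O(s^2),\qquad(\eta_1|E)=0.
\end{align*}
Since $\eta_1$ has no component along $F$, the function $\Ad s^H\eta$ is holomorphic at $s=0$. Now
\begin{align*}
K\Psi s^{-H}=\Psi_0\left(\re^{-E/(f_0s)}\re^{f_0sF}s^{-H}\right)\exp(\Ad s^H\eta).
\end{align*}
The middle factor is the image of $\left(\begin{smallmatrix}0&-1/f_0\\f_0&s\end{smallmatrix}\right)\in SL_2$, so it is holomorphic too.

It follows that $\mathsf MM^{-1}$ is holomorphic on the whole sphere, and so it does not depend on $z$. Its values at $0$ and $\infty$ show that it lies in $B_+\cap cN_-=\{c\}$. Thus $M'=\tilde LM-ML$, and theorem \ref{T:Lax} gives \eqref{Maina} in $\fh$.

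Finally, $W^\sharp(p)\in G^\sigma$, so $\Ad W^\sharp(p)E$ always lies in $\cY$. Condition \eqref{ND} is therefore open in $\gamma$. To see that it is dense, replace $W$ by $\re^\chi W$ with small $\chi\in\fL^\sigma_{<0}$, keep $\Phi$ fixed, and define a new $\gamma$ by \eqref{RH}. The values $\chi^\sharp(p)$ fill a neighbourhood of zero in $\fg^\sigma$. So $\Ad W^\sharp(p)E$ sweeps out an open subset of $\cY$, which meets $\cU$ by proposition \ref{P:Root}(1).

\end{document}
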